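\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short construction of Kazhdan projections for groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dell'Aiera and Willett proved that if a compactly generated \'{e}tale groupoid has property (T) with respect to a family of representations, then the associated $C^*$-algebra contains a Kazhdan projection. We give a proof that takes about a page and uses only a partition of unity and the continuous functional calculus. It makes no use of compact generation, so that hypothesis can be deleted. We also show that the resulting theorem has a converse.
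\end{abstract}

\tableofcontents

\section{Introduction}

Kazhdan's property (T) \cite{Kazhdan} asks that the invariant vectors in unitary representations of a group be separated from the other vectors by a uniform gap; the standard reference is \cite{BHV}. Akemann and Walter \cite{AW} showed that this gap produces a projection in the maximal group $C^*$-algebra that picks out the invariant vectors of every representation. These \emph{Kazhdan projections} were studied further by Valette \cite{Valette} and by Dru\c{t}u and Nowak \cite{DN}, and projections of a similar kind lie behind the counterexamples to the Baum-Connes conjecture of Higson, Lafforgue, and Skandalis \cite{HLS}.

Dell'Aiera and Willett \cite{DW} defined property (T) for an \'{e}tale groupoid $G$ with respect to a family $\F$ of representations, extending both the group case and the geometric property (T) of Willett and Yu \cite{WY}. The central result of their paper \cite[Theorem 7.4]{DW} says that if $G$ has this property and is compactly generated, then the completion $C^*_\F(G)$ contains a Kazhdan projection. Our aim here is to give a simpler proof, which works whether or not $G$ is compactly generated.

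The difficulty is that the hypothesis only concerns the members of $\F$, while the conclusion concerns all representations of $C^*_\F(G)$. The proof in \cite{DW} builds a Laplacian $\Delta$ from a generating set, and bridges this difference by showing that the kernel of $\Delta$ consists of the constant vectors in every representation \cite[Lemma 7.6]{DW}. This is the longest part of the argument: one writes an arbitrary arrow as a word in the generators, constructs a chain of neighbourhoods and cut-off functions adapted to the word, and inducts on its length.

We bypass that step completely. The assertion that the range of a projection $p$ consists of constant vectors amounts to the equations
$$
\big(f-\Psi(f)\big)p=0,\qquad f\in C_c(G),
$$
where $\Psi$ is summation over range fibres. These are equations in $C^*_\F(G)$, so it is enough to check them in the members of $\F$, and there they come straight from property (T). Thus any Kazhdan set can be used to build $\Delta$, and it does not matter what it generates.

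The ingredients have clear precedents. The Laplacian, and the idea of breaking a Kazhdan set into bisections, are taken from \cite[Section 7.1]{DW}; we use the square roots of a partition of unity, which gives continuous coefficients where \cite{DW} needs Borel ones. Describing a Kazhdan projection by equations is familiar for groups: de la Salle \cite[Section 3.1]{dlS} uses the equations $f*p=(\int f)p$ to show that, for a compactly generated group, the notion depends on a family of representations only through its norm. The last step of our proof is the groupoid version of his observation. In the special case of monogenic metric spaces of bounded geometry and the family of all representations, Vergara \cite{Vergara} proved that property (T) is equivalent to the existence of a Kazhdan projection, using edge colourings and powers of a Markov operator in one direction and ultraproducts in the other; see \cite{GW} for a Banach space version. We are not aware of an earlier proof of the general theorem other than that in \cite{DW}.

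\subsection*{Outline}

Sections \ref{con sec} and \ref{basic sec} fix notation and recall the definitions. The whole proof of the main result, Theorem \ref{main}, is in Section \ref{exist sec}; it does not rely on any result from \cite{DW}. Section \ref{conv sec} proves the converse, and Section \ref{q sec} records two questions.

\section{Conventions}\label{con sec}

We work in the setting of \cite{DW}. For general background, see \cite{Sims}.

\begin{convention}\label{gpd conv}
Every groupoid below is \textbf{locally compact, Hausdorff and \'{e}tale, and its unit space is compact}.
\end{convention}

Let $G$ be a groupoid, with unit space $G^{(0)}$ and range and source maps $r$ and $s$. Put $G^x:=r^{-1}(x)$ and $G_x:=s^{-1}(x)$. The open sets on which $r$ and $s$ are both injective are called \emph{bisections}; they form a basis for the topology.

The space $C_c(G)$ is a $*$-algebra with $(f_1f_2)(g):=\sum_{hk=g}f_1(h)f_2(k)$ and $f^*(g):=\overline{f(g^{-1})}$. It contains $C(G^{(0)})$ as a subalgebra with the same unit, and
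\begin{equation}\label{module}
(af)(g)=a(r(g))f(g)\qquad\text{for } a\in C(G^{(0)}),\ f\in C_c(G).
\end{equation}
We write $\|f\|_I$ for the supremum of the sums $\sum_{g\in G^x}|f(g)|$ and $\sum_{g\in G_x}|f(g)|$ over all $x\in G^{(0)}$.

A \emph{representation} $(H,\pi)$ is a unital $*$-homomorphism $\pi$ into the bounded operators on a Hilbert space $H$ (see Remark \ref{unital} on unitality). We abbreviate $\pi(f)\xi$ to $f\xi$. A representation of $C_c(G)$ is automatically contractive on the $C^*$-algebra $C(G^{(0)})$.

Given a family $\F$ of representations of $C_c(G)$, let $C^*_\F(G)$ be the separated completion of $C_c(G)$ for the seminorm $\sup_{\pi\in\F}\|\pi(f)\|$. This supremum is finite, as $f$ is a finite sum of functions $f_i$ supported in bisections, and then $f_i^*f_i\in C(G^{(0)})$. We use the same name for an element of $C_c(G)$ and its image in $C^*_\F(G)$. The members of $\F$ extend to $C^*_\F(G)$, and by density
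\begin{equation}\label{norm}
\|b\|=\sup_{\pi\in\F}\|\pi(b)\|\qquad\text{for all } b\in C^*_\F(G).
\end{equation}

\section{Constant vectors and property (T)}\label{basic sec}

The three definitions in this section are \cite[Definitions 3.1, 3.7 and 7.2]{DW}. For $f\in C_c(G)$, define $\Psi(f)\in C(G^{(0)})$ and $\partial f\in C_c(G)$ by
$$
\Psi(f)(x):=\sum_{g\in G^x}f(g),\qquad \partial f:=f-\Psi(f).
$$
(Continuity of $\Psi(f)$ is clear when $f$ is supported in a bisection, and follows in general by linearity.) Line \eqref{module} gives $\Psi(af)=a\Psi(f)$, and hence
\begin{equation}\label{linear}
\partial(af)=a\,\partial f\qquad\text{for } a\in C(G^{(0)}),\ f\in C_c(G).
\end{equation}

\begin{definition}
A vector $\xi$ in a representation $(H,\pi)$ of $C_c(G)$ is \emph{constant} if $(\partial f)\xi=0$ for every $f\in C_c(G)$. The constant vectors form a closed subspace $H^\pi$, and we put $H_\pi:=(H^\pi)^\perp$.
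\end{definition}

\begin{definition}
A \emph{Kazhdan pair} for a family $\F$ consists of a compact set $K\subseteq G$ and a number $c>0$ with the following property: whenever $(H,\pi)\in\F$ and $\xi\in H_\pi$, some $f\in C_c(G)$ supported in $K$ satisfies
$$
\|f\|_I\leq 1\quad\text{and}\quad \|(\partial f)\xi\|\geq c\|\xi\|.
$$
If there is such a pair, $G$ has \emph{property (T) with respect to $\F$}.
\end{definition}

\begin{definition}\label{kaz def}
A \emph{Kazhdan projection} is a projection $p\in C^*_\F(G)$ such that, for every representation $(H,\pi)$ of $C^*_\F(G)$, the operator $\pi(p)$ is the orthogonal projection onto $H^\pi$.
\end{definition}

\begin{remark}\label{unital}
Unitality of representations is left implicit in \cite{DW}. It is forced in Definition \ref{kaz def}, because every vector is constant for the zero homomorphism. Requiring it of the members of $\F$ costs nothing: vectors killed by $\pi(1)$ are constant, so restricting $\pi$ to $\pi(1)H$ changes neither $H_\pi$ nor the norms $\|\pi(f)\|$.
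\end{remark}

\section{Kazhdan projections}\label{kaz sec}

Throughout this section, $G$ is a groupoid as in Convention \ref{gpd conv}, and $\F$ is any family of representations of $C_c(G)$.

\subsection{Existence}\label{exist sec}

Here is the main result. It is \cite[Theorem 7.4]{DW} with the assumption of compact generation removed.

\begin{theorem}\label{main}
If $G$ has property (T) with respect to $\F$, then $C^*_\F(G)$ contains a Kazhdan projection.
\end{theorem}

We need one lemma.

\begin{lemma}\label{frame}
For any compact $K\subseteq G$ there are $\phi_1,\dots,\phi_n\in C_c(G)$ such that every $f\in C_c(G)$ supported in $K$ can be written as $f=\sum_{i=1}^n a_i\phi_i$, with $a_i\in C(G^{(0)})$ and $\|a_i\|_\infty\leq\|f\|_I$.
\end{lemma}

\begin{proof}
Cover $K$ by bisections $U_1,\dots,U_n$. Taking square roots of a partition of unity gives continuous functions $\phi_i:G\to[0,1]$, compactly supported in $U_i$, with $\sum_i\phi_i(g)^2=1$ for $g\in K$. Given $f$, put
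$$
a_i(x):=\sum_{g\in G^x}f(g)\phi_i(g).
$$
This is $\Psi$ applied to a pointwise product, so it is continuous, and it is bounded by $\|f\|_I$. As $r$ is injective on $U_i$, we have $a_i(r(g))=f(g)\phi_i(g)$ for $g\in U_i$. Hence by line \eqref{module}, $(a_i\phi_i)(g)=f(g)\phi_i(g)^2$ for all $g\in G$, both sides being zero off $U_i$. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(K,c)$ be a Kazhdan pair for $\F$, and take $\phi_1,\dots,\phi_n$ from Lemma \ref{frame}. With $h(t):=\max\{0,\,1-nt/c^2\}$, define self-adjoint elements of $C^*_\F(G)$ by
$$
\Delta:=\sum_{i=1}^n(\partial\phi_i)^*(\partial\phi_i)\qquad\text{and}\qquad p:=h(\Delta).
$$
In any representation of $C^*_\F(G)$, the element $\Delta$ kills the constant vectors. As $h(0)=1$, it follows that $p$ fixes them.

Suppose that $(H,\pi)$ belongs to $\F$ and $\xi\in H_\pi$. Choose $f$ as in the definition of a Kazhdan pair, and write $f=\sum_i a_i\phi_i$ with $\|a_i\|_\infty\leq1$. By line \eqref{linear} and the Cauchy-Schwarz inequality,
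$$
c\|\xi\|\leq\|(\partial f)\xi\|=\Big\|\sum_{i=1}^n a_i(\partial\phi_i)\xi\Big\|\leq\sum_{i=1}^n\|(\partial\phi_i)\xi\|\leq\sqrt{n\langle\xi,\Delta\xi\rangle}.
$$
The self-adjoint operator $\pi(\Delta)$ kills $H^\pi$, so it preserves $H_\pi$, and we have just shown that its restriction to $H_\pi$ is at least $c^2/n$. As $h$ vanishes on $[c^2/n,\infty)$, we conclude that $\pi(p)$ is the orthogonal projection onto $H^\pi$.

The equations
$$
p^2=p\qquad\text{and}\qquad(\partial f)p=0\quad\text{for all } f\in C_c(G)
$$
therefore hold in every member of $\F$. By line \eqref{norm}, they hold in $C^*_\F(G)$. So in an arbitrary representation of $C^*_\F(G)$, the element $p$ acts as an orthogonal projection whose range consists of constant vectors. We saw above that it fixes every constant vector, so it is a Kazhdan projection.
\end{proof}

Compact generation does not follow from the hypothesis of the theorem, even for groups.

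\begin{example}
Let $G$ be the free group on infinitely many generators $g_1,g_2,\dots$, and let $\F$ consist of the trivial representation and the left regular representation $\lambda$. The subgroup generated by $g_1$ and $g_2$ is not amenable, and $\lambda$ restricts to a multiple of its regular representation. Hence there is $c>0$ with $\max_{j=1,2}\|\lambda_{g_j}\xi-\xi\|\geq c\|\xi\|$ for all $\xi\in\ell^2(G)$ (see \cite[Appendix G]{BHV}). Thus $(\{g_1,g_2\},c)$ is a Kazhdan pair for $\F$, although $G$ is not finitely generated. The Kazhdan projection is non-zero, as it acts by one in the trivial representation.
\end{example}

\subsection{The converse}\label{conv sec}

We now show that the hypothesis of Theorem \ref{main} cannot be weakened any further. The analogous statement is classical for groups \cite{AW,Valette}, and is due to Vergara \cite{Vergara} for maximal uniform Roe algebras. We use compactness of the state space where he uses ultraproducts.

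\begin{proposition}\label{converse}
If $C^*_\F(G)$ contains a Kazhdan projection $p$, then $G$ has property (T) with respect to the family of all representations of $C^*_\F(G)$.
\end{proposition}

\begin{proof}
Let $S$ be the weak-$*$ compact set of states on $C^*_\F(G)$ that vanish on $p$. The GNS vector of any $\omega\in S$ is a unit vector killed by $p$, so it is not constant. Hence the open sets
$$
\{\omega\in S\mid\omega((\partial f)^*(\partial f))>c^2\},\qquad f\in C_c(G),\ \|f\|_I\leq1,\ c>0,
$$
cover $S$. By compactness, there are $f_1,\dots,f_m$ with $\|f_j\|_I\leq 1$ and a single $c>0$ for which the corresponding sets cover $S$. If $(H,\pi)$ is a representation of $C^*_\F(G)$, then any unit vector $\xi\in H_\pi$ defines a state in $S$, and so $\|(\partial f_j)\xi\|>c$ for some $j$. The union of the supports of the $f_j$ therefore forms a Kazhdan pair with $c$.
\end{proof}

Combining this with Theorem \ref{main} gives the following.

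\begin{corollary}
The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ has property (T) with respect to $\F$;
\item $C^*_\F(G)$ contains a Kazhdan projection;
\item $G$ has property (T) with respect to all representations of $C^*_\F(G)$. \qed
\end{enumerate}
\end{corollary}

\section{Questions}\label{q sec}

Two of the extensions of property (T) proposed in \cite[Remark 3.9]{DW} lead to questions that we have not pursued.

\begin{enumerate}[(i)]
\item Does Theorem \ref{main} hold for groupoids that have a Haar system but are not \'{e}tale? One would need a substitute for Lemma \ref{frame}.
\item If the unit space is not compact, when does a fibrewise compact Kazhdan set give rise to a Kazhdan projection in the multiplier algebra of $C^*_\F(G)$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AW}
C.~A. Akemann and M.~E. Walter.
\newblock Unbounded negative definite functions.
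\newblock {\em Canad. J. Math.}, 33(4):862--871, 1981.

\bibitem{BHV}
B.~Bekka, P.~de~la Harpe, and A.~Valette.
\newblock {\em Kazhdan's Property (T)}.
\newblock Cambridge University Press, 2008.

\bibitem{dlS}
M.~de~la Salle.
\newblock A local characterization of Kazhdan projections and applications.
\newblock {\em Comment. Math. Helv.}, 94, 2019. arXiv:1604.01616.

\bibitem{DW}
C.~Dell'Aiera and R.~Willett.
\newblock Topological property (T) for groupoids.
\newblock {\em Ann. Inst. Fourier}, 72(3):1097--1148, 2022.
\newblock Numbering as in arXiv:1811.07085.

\bibitem{DN}
C.~Dru\c{t}u and P.~W. Nowak.
\newblock Kazhdan projections, random walks and ergodic theorems.
\newblock {\em J. Reine Angew. Math.}, 754:49--86, 2019.

\bibitem{GW}
L.~Guo and Q.~Wang.
\newblock Geometric Banach property (T) for metric spaces via Banach representations of Roe algebras.
\newblock arXiv:2505.02338, 2025.

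\bibitem{HLS}
N.~Higson, V.~Lafforgue, and G.~Skandalis.
\newblock Counterexamples to the Baum-Connes conjecture.
\newblock {\em Geom. Funct. Anal.}, 12:330--354, 2002.

\bibitem{Kazhdan}
D.~Kazhdan.
\newblock Connection of the dual space of a group with the structure of its closed subgroups.
\newblock {\em Funct. Anal. Appl.}, 1:63--65, 1967.

\bibitem{Sims}
A.~Sims.
\newblock Hausdorff \'{e}tale groupoids and their $C^*$-algebras.
\newblock arXiv:1710.10897, 2017.

\bibitem{Valette}
A.~Valette.
\newblock Minimal projections, integrable representations and property (T).
\newblock {\em Arch. Math.}, 43:397--406, 1984.

\bibitem{Vergara}
I.~Vergara.
\newblock Geometric property (T) and Kazhdan projections.
\newblock arXiv:2312.00893, 2023.

\bibitem{WY}
R.~Willett and G.~Yu.
\newblock Geometric property (T).
\newblock {\em Chinese Ann. Math. Ser. B}, 35:761--800, 2014.

\end{thebibliography}

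\end{document}
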